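\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathsf G}
\newcommand{\tR}{\widetilde R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cone}{cone}

\title[Closed formulas for DAHA inner products]
{Closed integral formulas for DAHA inner products\\ in arbitrary rank}
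\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a closed finite formula for the meromorphic continuation of the
basic DAHA coinvariant, and so of the inner product in the polynomial
representation. It holds for all reduced root systems and complex
parameters, equal or not. Cherednik and Hicks showed that this continuation
is a sum of integrals over residual subtori; the sum was known for $A_1$ and
$A_2$. Here the subtori are listed by linear inequalities, and their
measures are expressed via volumes of polytopes. Outside an explicit divisor
of parameters, we prove that DAHA-invariance determines all the measures up
to one common factor. For $A_n$, another choice of contours leaves only
strings, each with coefficient $1$. Explicit pole expansions follow for all
root systems.
\end{abstract}

\maketitle

{\small
Key words: double affine Hecke algebras; residual subtori; constant term;
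Jeffrey--Kirwan residues; parking functions.

MSC (2020): 20C08, 32A27, 33D52, 33D67, 52C35.}

{\footnotesize\tableofcontents}

\section{\sc Introduction}

The aim of this paper is to calculate the meromorphic continuation of
\begin{equation}\label{ctdef}
\ct(f\mu)=\int_{|X|=1}f\mu,\qquad
\mu=\prod_{a>0}\frac{1-X_a}{1-t_aX_a},
\end{equation}
from $|t|<1$ to all $t$. The product is over the positive affine roots,
$0<q<1$, and $t=q^k$ stands for one or two parameters. This functional is the
basic {\sf coinvariant} of the double affine Hecke algebra (DAHA). In the
notation of \cite{CH}, the inner product in the polynomial representation
$\mathscr X$ is $\ct(f\,T_{w_0}(g^\varsigma)\mu)$.

We start from Theorem 9.1 of Cherednik and Hicks \cite{CH}. It states that
the continuation is a finite linear combination of integrals over certain
{\sf residual subtori} and, for suitable $f$, an infinite sum of residues.
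Both come from iterated integrations, and the theorem does not say which
subtori and coefficients occur in the finite formula. They were found for
$A_1$ in \cite{C2}. For $A_2$ they were found in \cite[\S11]{CH}, when
$-1<\Re k<0$ or $-l-\frac12<\Re k<-l$ with $l\in\Z_+$. An unpublished
spherical formula of type $A$ is mentioned in \cite{C2}. We know of no
published formula beyond these cases.

\medskip
{\bf The main formula.}
Fix a generic real point $v$, for instance near $0$. On every component $L$
of an intersection of polar divisors of $\mu$, take the compact torus $C_L$
whose real part $c_L$ is nearest to $v$. Theorem \ref{thm:main} gives, for
every root system,
\begin{equation}\label{intro}
\ct(f\mu)=\sum_L\int_{C_L}\Res_{L,\,c_L-v}(f\mu).
\end{equation}
The sum is over those $L$ for which $c_L-v$ is in the cone spanned by the
roots of the poles containing $L$. There are finitely many. The integrand is
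one homogeneous Taylor component of $f\mu$ with these poles removed, applied
as a differential operator to the volume of an explicit polytope.

Formula \eqref{intro} holds for {\sf regular} $t$, that is, outside an
explicit locally finite union of hypersurfaces. No relation between the two
parameters is assumed. At the remaining $t$, a version of the formula gives
the Laurent expansion. Sending $v$ to infinity, we obtain a pole expansion for
every root system and every generic direction (Theorem \ref{thm:poles}). Thus
both parts of \cite[Theorem 9.1]{CH} acquire closed forms.

\medskip
{\bf DAHA aspects.}
Cherednik and Hicks expect the measures in such a formula to be determined by
its DAHA-invariance; the spherical version of this claim was announced in
\cite{C2}. Theorem \ref{thm:unique} proves it for our contours and all
regular $t$. We allow arbitrary subtori, integrable densities and normal
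derivatives of any order, and we do not prescribe the leading term.

They also expect that all coefficients equal $1$ for $A_n$
\cite[after Theorem 11.3]{CH}. Theorem \ref{thm:An} gives such a formula for
every $n$. Its terms are the partitions of the variables into strings
satisfying a ballot condition. Its contours differ from those in \cite{CH}.
With the direct analogue of the latter, an additional point with coefficient
$-1$ occurs for $A_3$; see the examples at the end.

\medskip
{\bf Methods and related works.}
For $v=0$, the tori $C_L$ are the tempered forms of Heckman and Opdam
\cite{HO,Op}, which go back to Langlands. For affine Hecke algebras, one begins
with a torus lying on the correct side of all poles and moves it. No such
torus exists here once $-\Re k$ is large; in the simply-laced case the
threshold is $1/h$ for the Coxeter number $h$. We therefore make the
parameters $t_a$ independent, use partial fractions, and then let the
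parameters merge.

The combinatorial identity \eqref{comb} is a form of Langlands' combinatorial
lemma and of Paradan's decomposition of partition functions \cite{Pa,SV}. The
local terms are Jeffrey--Kirwan residues \cite{JK,BV}, whose relation to
volumes is well known. Lemma \ref{lem:indep} adapts the uniqueness argument
for local distributions from \cite{HO,Op}. Strings with one end on a fixed
circle are familiar from nested contour integrals \cite{BCPS}. See also
\cite{St} for a residue calculus in the Askey--Wilson parameters of the
Koornwinder measure. Positivity and the DAHA unitary dual are not considered
here.

\section{\sc Affine roots and residual subtori}

We use the twisted setting of \cite{C1,CH}. Let $R\subset V=\R^n$ be a reduced
irreducible root system with simple roots $\al_i$, root lattice $Q$ and weight
lattice $P$. Set $\nu_\al=(\al,\al)/2$, normalized to be $1$ for short roots.
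The affine roots $a=[\al,\nu_\al j]$, $j\in\Z$, form $\tR$; we write
$\bar a=\al$. Such a root is in $\tR_+$ if $j>0$, or if $j=0$ and $\al>0$. Let
$$
X_a=q^{\nu_\al j}X_\al,\qquad t_a=t_{\nu_\al}=q^{\nu_\al k_\al}\in\C^*,
\qquad Z_a=t_aX_a .
$$
Here $X_b$ $(b\in P)$ are the characters of $\T=\operatorname{Hom}(P,\C^*)$;
they span $\mathscr X$. For $w\in V\otimes\C$, define $e^w\in\T$ by
$X_b(e^w)=e^{(b,w)}$, and similarly $q^w$. The {\sf real part}
$\Log z\in V$ of $z\in\T$ is defined by $|X_b(z)|=q^{(b,\Log z)}$. Then
$$
|Z_a(z)|=q^{\ell_a(\Log z)},\quad\text{where}\quad
\ell_a(x)=(\al,x)+\nu_\al(j+\Re k_\al).
$$
Integrals over cosets of compact groups are always taken for the invariant
probability measure. In \eqref{ctdef} we integrate over $\Log^{-1}(0)$, and
$f$ is holomorphic on $\T$.

\medskip
{\bf Subtori.}
A {\sf subtorus} $L$ will mean a coset of a connected algebraic subgroup of
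$\T$. Let $P_L=\{b\in P\mid X_b\text{ is constant on }L\}$ and $V_L=\R P_L$.
The affine space $\Log L$ is parallel to $V_L^\perp$. We set
\begin{gather*}
\De_L=\{a\in\tR_+\mid Z_a\equiv1\text{ on }L\},\qquad
\De^0_L=\{a\in\tR_+\mid X_a\equiv1\text{ on }L\},\\
d_L=|\De_L|-\dim V_L,\qquad o_L=d_L-|\De_L^0|.
\end{gather*}
Both sets are finite, since $a\mapsto\bar a$ is injective on each. Let $\mu_L$
be $\mu$ without the denominators for $a\in\De_L$ and the numerators for
$a\in\De_L^0$.

Call $S\subset\tR_+$ {\sf independent} if the family $(\bar a)_{a\in S}$ is
linearly independent. Let $V_S$ be its span, and
$$
\cone(S)=\sum_{a\in S}\R_{>0}\,\bar a,\qquad
\T_S=\{z\mid Z_a(z)=1\text{ for }a\in S\}.
$$
The empty set is allowed, with $\cone(\emptyset)=\{0\}$. The variety $\T_S$
has $i_S=[P\cap V_S:\sum_{a\in S}\Z\bar a]$ components. If $L$ is one of them,
we call $L$ a {\sf polar subtorus} and $S$ a {\sf basis} of $L$. So the bases
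of $L$ are the subsets of $\De_L$ that give bases of $V_L$. A polar subtorus
is {\sf residual} in the sense of \cite[Definition 7.1]{CH} if $o_L\ge0$.

For polar $L$, a vector $\eta\in V_L$ is {\sf off the walls} if it is not in
the span of fewer than $\dim V_L$ of the roots $\bar a$, $a\in\De_L$. Then we
set
$$
\cB_L(\eta)=\{\text{bases }S\text{ of }L\mid \eta\in\cone(S)\}.
$$

\medskip
{\bf Regular parameters.}
Consider a minimal linear dependence $\sum m_a\bar a=0$, where $a\in\tR_+$ and
the $m_a$ are coprime {\em positive} integers. The product
$\prod Z_a^{m_a}$ is a constant $q^j\prod_\nu t_\nu^{p_\nu}$ with $j\ge1$, and
only finitely many $(p_\nu)$ occur. We call $t$ {\sf regular} if none of these
constants is $1$. For $A_n$ this means that
$$
t^pq^j\ne1\quad\text{for }\ 2\le p\le n+1,\ j\ge1 .
$$
If $t$ is regular, then the roots $\bar a$, $a\in\De_L$, lie in an open
half-space for every $L$. Otherwise they would satisfy a nontrivial
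nonnegative relation, and one with minimal support would contradict the
regularity.

\section{\sc Contour systems}

The following definition lists what we need from the contours.

\begin{definition}\label{def:cs}
A {\sf contour system} for $t$ is a finite family $\cS$ of independent sets,
with points $c_S\in\Log\T_S$ for $S\in\cS$, such that:

(a) $\ell_a(c_S)\neq0$ whenever $S\in\cS$, $a\in\tR_+$ and $\bar a\notin V_S$;

(b) every independent set $B$ contains exactly one $S\in\cS$ such that
$\ell_a(c_S)>0$ for all $a\in B\setminus S$;

(c) if a polar subtorus $L$ has bases in $\cS$, then they all have the same
point $c_S=c_L$, and they form the set $\cB_L(\eta_L)$ for some $\eta_L$ off
the walls.

The $L$ in (c) are the {\sf subtori of the system}, and
$C_L=L\cap\Log^{-1}(c_L)$.
\end{definition}

Fix $v\in V$ and a positive definite symmetric operator $\G$ in $V$; the main
case is $\G=1$. We measure distances by the form $(\G x,x)$. For any subtorus
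$L$, let $c_L$ be the point of $\Log L$ nearest to $v$, and
\begin{equation}\label{center}
\eta_L=\G(c_L-v)\in V_L,\qquad C_L=L\cap\Log^{-1}(c_L).
\end{equation}
Define $c_S$ and $\eta_S$ in the same way from $\Log\T_S$. Call $v$
{\sf generic} if $\ell_a(c_S)\ne0$ for all independent $S$ and all $a\in\tR_+$
with $\bar a\notin V_S$. For any given $t$, this excludes countably many
affine hyperplanes.

\begin{proposition}\label{prop:metric}
Let $t$ be arbitrary and $v$ generic.

(i) The family $\cS=\{S\mid\eta_S\in\cone(S)\}$ is a contour system, with
$c_L,\eta_L$ from \eqref{center}. Explicitly, $S\in\cS$ if and only if the
solution of
\begin{equation}\label{ineq}
\sum_{b\in S}(\bar a,\G^{-1}\bar b)\,y_b=-\ell_a(v)\qquad(a\in S)
\end{equation}
satisfies $y_b>0$ for all $b\in S$.

(ii) Let $K=|v|+\max_\nu(0,-\Re k_\nu)$. Then $|c_S|\le CK$ for $S\in\cS$, where
$C$ depends only on $R$ and $\G$. The number of subtori of codimension $m$ in
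the system is $O((1+K)^m)$.
\end{proposition}

\begin{proof}
Write $\eta_S=\sum_{a\in S}y_a\bar a$. Since $\ell_a(c_S)=0$, we have
$(\bar a,c_S-v)=-\ell_a(v)$ for $a\in S$, which is \eqref{ineq}. If all $y_a>0$,
then
$$
(\G(c_S-v),c_S-v)=-\sum y_a\ell_a(v)\le C_1K\sum y_a\le C_2K\,|c_S-v|,
$$
because there are finitely many families $(\bar a)_{a\in S}$. This bounds
$c_S$. Then $\ell_a(c_S)=0$ gives $j=O(K)$ for $a=[\al,\nu_\al j]\in S$. We
obtain (ii) and the finiteness of $\cS$.

Condition (a) holds by genericity. If $y_a=0$ for some independent $S\ni a$,
then $c_S=c_{S\setminus a}$ and $\ell_a(c_{S\setminus a})=0$, which is
excluded. So every $\eta_L$ is off the walls, and (c) follows.

For (b), let $c$ be the point of the nonempty polyhedron
$\{\ell_a\ge0,\ a\in B\}$ nearest to $v$. It is the only point of this
polyhedron such that
$$
\G(c-v)=\sum_{a\in B}y_a\bar a\quad\text{with }\ y_a\ge0,\ \ y_a\ell_a(c)=0 .
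$$
The set $S=\{a\mid y_a>0\}$ has $c_S=c$ and belongs to $\cS$. The inequalities
$\ell_a(c)\ge0$ on $B\setminus S$ are strict by (a). Conversely, if $S$ is as in
(b), then $c_S$ satisfies the displayed conditions. Hence $c_S=c$, and $S$ is
the support of $y$.
\end{proof}

We call it the {\sf metric system} for $(v,\G)$. A system of another kind will
be used for $A_n$.

\section{\sc Residues and volumes}

Fix a polar subtorus $L$ and $\eta\in V_L$ off the walls, and set
$\De=\De_L$, $d=d_L$. For $\zeta\in V_L$, let
$$
\Pi_L(\zeta)=\Bigl\{y\in\R_{\ge0}^{\De}\ \Big|\
\sum_{a\in\De}y_a\bar a=\zeta\Bigr\}.
$$
For a basis $S$ of $L$, the $y_a$ with $a\notin S$ are coordinates on
$\Pi_L(\zeta)$. The measure $dy=i_S^{-1}\prod_{a\notin S}dy_a$ does not depend
on $S$: it is the quotient of the Lebesgue measures of $\R^\De$ and $V_L$
normalized by $\Z^\De$ and $P_L$. Let $\vol_L(\zeta)$ be the volume of
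$\Pi_L(\zeta)$.

Let $g(w)$ be a holomorphic germ at $0\in V_L\otimes\C$, and $g_d$ its Taylor
component of degree $d$. We denote by $g_d(\partial)$ the operator obtained by
replacing each linear form $(b,w)$ with the derivative $\partial_b$ in the
direction $b$.

For $\ep\in\C^\De$, set $\lambda_a(w)=(\bar a,w)+\ep_a$. Let
$w_S=w_S(\ep)\in V_S\otimes\C$ be the common zero of $\lambda_a$, $a\in S$, and
\begin{equation}\label{Rdef}
\cR_{L,\eta}[g](\ep)=\sum_{S\in\cB_L(\eta)}
\frac{g(w_S)}{i_S\prod_{a\in\De\setminus S}\lambda_a(w_S)} .
\end{equation}

\begin{lemma}\label{lem:local}
(i) There is a product $D_+(\ep)$ of nonzero linear forms with nonnegative
coefficients such that $D_+\cR_{L,\eta}[g]$ is holomorphic at $\ep=0$ for all
$g$. If $g$ depends holomorphically on parameters, this function is jointly
holomorphic.

(ii) If the roots $\bar a$, $a\in\De$, lie in an open half-space, one can take
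$D_+=1$. Then $\vol_L$ is a homogeneous polynomial of degree $d$ near $\eta$,
and
$$
\cR_{L,\eta}[g](0)=g_d(\partial)\vol_L(\eta).
$$
\end{lemma}

\begin{proof}
We use Brion's formula (\cite{Br}; see \cite[Ch.~6, 8]{Ba} for polyhedra). It
states that a convergent integral of an exponential over a polyhedron without
lines is the sum of the meromorphically continued integrals over the tangent
cones at the vertices.

Let $\zeta$ be near $\eta$. The vertices of $\Pi_L(\zeta)$ correspond to
$S\in\cB_L(\eta)$, with the tangent cones $\{y_a\ge0,\ a\notin S\}$. On
$\Pi_L(\zeta)$ one has
$\sum_a\ep_ay_a=-(\zeta,w_S)+\sum_{a\notin S}\lambda_a(w_S)y_a$. Therefore
\begin{equation}\label{brion}
\cR_{L,\eta}[e^{(\zeta,w)}](\ep)=\int_{\Pi_L(\zeta)}e^{-\sum\ep_ay_a}\,dy .
\end{equation}
The integral is holomorphic in the domain $\mathcal D=\{\Re\ep_a>0\}$. In case
(ii) the polyhedron is bounded, and we take $\mathcal D=\C^\De$.

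Let $D$ be the product of the linear forms $\lambda_a(w_S)$ in \eqref{Rdef},
one from each proportionality class. For fixed $S$ they are pairwise
non-proportional, so $D\,\cR_{L,\eta}[g]$ is holomorphic, jointly with any
parameters. Let $\lambda$ be a factor of $D$ whose zero set meets $\mathcal D$.
By \eqref{brion}, $D\,\cR_{L,\eta}[g]$ vanishes on $\{\lambda=0\}$ for
$g=e^{(\zeta,w)}$.

The map $g\mapsto D\,\cR_{L,\eta}[g]$ shifts degrees by $\deg D-d$. So the same
vanishing holds for $g=(\zeta,w)^j$. These powers span all polynomials, since
$\zeta$ runs over an open set. Thus the vanishing holds for every germ, and we
can divide by $\lambda$. Each remaining factor of $D$ has coefficients of one
sign, and none remains in case (ii).

In that case, $\cR_{L,\eta}[g](0)$ depends only on $g_d$. By \eqref{brion}, it
equals $\vol_L(\zeta)$ for $g=(\zeta,w)^d/d!$. So $\vol_L$ is a homogeneous
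polynomial of degree $d$ near $\eta$, and
$\vol_L(\zeta)=\partial_\zeta^d\vol_L/d!$. This is the required formula for
these $g$, and it extends by linearity.
\end{proof}

Let $t$ be regular, and let $z\in L$ be a point where $\mu_L$ is holomorphic.
We define
\begin{equation}\label{resdef}
\begin{gathered}
\Res_{L,\eta}(f\mu)(z)=(g_z)_{d}(\partial)\vol_L(\eta),\\
\text{where}\quad g_z(w)=(f\mu)(ze^{-w})\prod_{a\in\De_L}(\bar a,w).
\end{gathered}
\end{equation}
It depends on $\eta$ only through $\cB_L(\eta)$, and it vanishes if this set is
empty. To calculate $\vol_L(\zeta)$, one can evaluate \eqref{Rdef} for
$g=(\zeta,w)^d/d!$ at any generic $\ep$.

\section{\sc The meromorphic continuation}

\begin{theorem}\label{thm:main}
Let $R$ be any reduced irreducible root system and $f$ a holomorphic function
on $\T$.

(i) The integral \eqref{ctdef} extends meromorphically to all $t_\nu\in\C^*$,
and the extension is holomorphic at regular $t$. For regular $t$ and any
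contour system, in particular the one given by \eqref{ineq},
\begin{equation}\label{main}
\ct(f\mu)=\sum_L\int_{C_L}\Res_{L,\eta_L}(f\mu),
\end{equation}
where $L$ runs over the finitely many subtori of the system.

(ii) The term of $L$ vanishes unless $L$ is residual, and it involves normal
derivatives of $f$ of order at most $o_L$. If $o_L=0$, it equals
$$
r_L\int_{C_L}f\mu_L,\quad\text{where}\quad
r_L=\Bigl(\prod_{a\in\De_L^0}\partial_{\bar a}\Bigr)\vol_L(\eta_L)\in\Q .
$$
If $\De_L=S$ is independent and $\De^0_L=\emptyset$, then $r_L=1/i_S$.

(iii) Let $t$ be arbitrary, and take a contour system for $t$. For small
$s\ne0$, the value of $\ct(f\mu)$ at $te^{-s}$ is
$$
\sum_L\int_{z\in C_L}\cR_{L,\eta_L}[g_{z,s}](s,\dots,s),
$$
where $g_{z,s}(w)=f(ze^{-w})\,\mu(ze^{-w};te^{-s})
\prod_{a\in\De_L}\bigl((\bar a,w)+s\bigr)$. Every term is meromorphic at $s=0$.
\end{theorem}

\begin{proof}
{\sf Step 1: independent parameters.}
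Take $M>1$ greater than the given $|t_\nu|$. For every linearly independent
set of roots in $R$, choose $x\in V$ such that $Mq^{(\al,x)}<1$ for all $\al$ in
this set. We write $x_B$ for the point chosen for $\{\bar a\mid a\in B\}$.

Let $\Omega\subset V$ be an open ball containing $0$, all $x_B$, and the points
$c_S$ of the given system. By Proposition \ref{prop:metric}(ii), we can assume
that it also contains the points of all metric systems with $\G=1$, $|v|<1$ and
$0<|t_\nu|<M$. Set $U=\Log^{-1}(\Omega)$. Choose a finite $A\subset\tR_+$ such
that $M|X_a|<1/2$ on $U$ for $a\notin A$. Then
$$
h_t=f\prod_{a\in\tR_+}(1-X_a)\prod_{a\in\tR_+\setminus A}(1-t_aX_a)^{-1}
$$
is holomorphic for $|t_\nu|<M$ and $z\in U$. For such $t$, we have
$\De_L\subset A$ whenever $L$ meets $U$.

Replace $t_a$, $a\in A$, by independent variables $\tau_a$. In the rest of the
proof, $Z_a=\tau_aX_a$. For $|\tau_a|<1$, let
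$$
\Phi(t,\tau)=\int_{\Log^{-1}(0)}F,\qquad F=h_t\prod_{a\in A}(1-Z_a)^{-1}.
$$

Every minimal dependent subset of $A$ has a primitive integral relation
$\sum m_a\bar a=0$, now with arbitrary signs. The product
$\gamma=\prod Z_a^{m_a}$ does not depend on $z$ and is a nonconstant monomial in
$\tau$. We can write $1-\gamma=\sum p_a(1-Z_a)$, summed over this subset, with
Laurent polynomials $p_a$ in the $Z$'s. Dividing by $1-\gamma$ and iterating, we
obtain
\begin{equation}\label{partial}
F=\sum_B h_B\prod_{a\in B}(1-Z_a)^{-1}.
\end{equation}
Here the sets $B\subset A$ are independent. The $h_B$ are holomorphic in
$(t,z)$ and rational in $\tau$, with poles in $(\C^*)^A$ only where some
$\gamma=1$.

If all $|\tau_a|<1$, then $|Z_a|<1$ for $a\in B$ over the segment $[0,x_B]$.
Moving the contours, we obtain
\begin{equation}\label{Phi}
\Phi=\sum_BI_B(h_B),\qquad
I_B(h)=\int_{\Log^{-1}(x_B)}h\prod_{a\in B}(1-Z_a)^{-1}.
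\end{equation}
This continues $\Phi$ meromorphically to $|t_\nu|<M$, $0<|\tau_a|<M$. The
diagonal $\tau_a=t_a$ can lie inside the divisors $\gamma=1$, so we cannot yet
restrict $\Phi$ to it.

\smallskip
{\sf Step 2: the formula off the diagonal.}
Fix $t^0$ with $0<|t^0_\nu|<M$, and a contour system $\cS$ for $t^0$ whose points
lie in $\Omega$. From now on, $\ell_a$, $\T_S$ and $\De_L$ refer to $t^0$. Put
$\tau_a=t^0_ae^{-\ep_a}$, where $\ep\in\C^A$ is small and all $\gamma\ne1$. For
$S\in\cS$, let
$$
C_S(\ep)=\bigl(\T_S\cap\Log^{-1}(c_S)\bigr)\,e^{-w_S(\ep)}\subset U .
$$

On this set, $Z_a=1$ for $a\in S$. Let $a\in A\setminus S$. If
$\bar a\notin V_S$, then by (a) we have $|Z_a|<1$ there when $\ell_a(c_S)>0$, and
$|Z_a|>1$ otherwise. If $\bar a\in V_S$, then $Z_a\ne1$ there, since otherwise
$\gamma=1$ for the relation in $S\cup\{a\}$. So the right-hand side of the
following identity is well defined:
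\begin{equation}\label{deformed}
\Phi(t,\tau)=\sum_{S\in\cS}\int_{C_S(\ep)}F\prod_{a\in S}(1-Z_a).
\end{equation}

To prove it, substitute \eqref{partial}. The term of $B$ contributes zero to the
integral for $S$ unless $S\subset B$. By \eqref{Phi}, it suffices to check that
\begin{equation}\label{oneB}
I_B(h)=\sum_{S\in\cS,\ S\subset B}\ \int_{C_S(\ep)}h
\prod_{a\in B\setminus S}(1-Z_a)^{-1}
\end{equation}
for $h$ holomorphic on $U$. The Laurent series of $h$ converges locally
uniformly on $U$, so we can take $h=X_b$.

Let $E_a^+=\sum_{j\ge0}Z_a^j$ and $E_a^-=-\sum_{j<0}Z_a^j$ be the two expansions of
$(1-Z_a)^{-1}$. Their products over $a\in B$ are well-defined formal series,
because $B$ is independent. The left-hand side of \eqref{oneB} is the constant
term of $X_b\prod_{a\in B}E_a^+$.

The integral of a monomial $X_c$ over $C_S(\ep)$ is zero unless
$c\in\sum_{a\in S}\Z\bar a$, and then it is the value of $X_c$ on this set. In
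both cases it is the constant term of $X_c\prod_{a\in S}(E_a^+-E_a^-)$. So
\eqref{oneB} follows from
\begin{equation}\label{comb}
\prod_{a\in B}E_a^+=\sum_{S\in\cS,\ S\subset B}\ \prod_{a\in S}(E_a^+-E_a^-)
\prod_{a\in B\setminus S}E_a^{\operatorname{sgn}\ell_a(c_S)} .
\end{equation}

We check \eqref{comb} in the tensor product over $a\in B$ of the planes with
bases $\{E_a^+,E_a^-\}$. For $B'\subset B$, consider the product functional that
sends every $E_a^+$ to $1$, and sends $E_a^-$ to $0$ for $a\in B'$ and to $1$ for
$a\notin B'$. These functionals form a basis of the dual space. Each equals $1$
on the left-hand side. On the right-hand side, it counts the $S\in\cS$ with
$S\subset B'$ and $\ell_a(c_S)>0$ on $B'\setminus S$. This number is $1$ by (b),
which proves \eqref{deformed}.

\smallskip
{\sf Step 3: return to the diagonal.}
Split each $C_S(\ep)$ into its components $C_Le^{-w_S}$, of mass $1/i_S$ each,
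and collect the terms with the same $L$. By (c),
\begin{equation}\label{grouped}
\begin{gathered}
\Phi(t,\tau)=\sum_L\int_{z\in C_L}\cR_{L,\eta_L}[g_{z,t,\ep}](\ep),\\
g_{z,t,\ep}(w)=F(ze^{-w})\prod_{a\in\De_L}\lambda_a(w).
\end{gathered}
\end{equation}
We used that $Z_a(ze^{-w})=e^{-\lambda_a(w)}$ for $z\in L$ and $a\in\De_L$, and
that $\lambda/(1-e^{-\lambda})=1$ at $\lambda=0$.

The function $g_{z,t,\ep}(w)$ is holomorphic in all its variables near
$z\in C_L$, $t=t^0$, $\ep=0$, $w=0$. Indeed, let $a\in A\setminus\De_L$. Then
$t^0_aX_a$ is a constant different from $1$ on $L$ if $\bar a\in V_L$, and its
modulus on $C_L$ is not $1$ otherwise.

Apply Lemma \ref{lem:local}(i), treating the subscripts $z,t,\ep$ as parameters.
Since $C_L$ is compact, each term of \eqref{grouped} is locally a holomorphic
function divided by linear forms in $\ep$ with nonnegative coefficients. These
forms do not vanish at $\ep=(s,\dots,s)$ for $s\ne0$.

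Every $t^0$ with $0<|t^0_\nu|<M$ has a contour system with points in $\Omega$. So
$\Phi$ restricts to a meromorphic function on the whole diagonal. It coincides
with \eqref{ctdef} for $|t_\nu|<1$. Since $M$ is arbitrary, this is the required
continuation, and \eqref{grouped} gives (iii). For regular $t^0$, Lemma
\ref{lem:local}(ii) allows us to set $t=t^0$ and $\ep=0$, which gives (i).

\smallskip
{\sf Part (ii).}
The germ $g_z$ from \eqref{resdef} is the product of
$\prod_{a\in\De^0_L}(\bar a,w)$, of $(f\mu_L)(ze^{-w})$, and of a series in $w$ with
constant term $1$. Its component of degree $d_L$ therefore vanishes if $o_L<0$,
and otherwise involves derivatives of $f$ of order at most $o_L$. For $o_L=0$ it
is $(f\mu_L)(z)\prod_{a\in\De_L^0}(\bar a,w)$. The polynomial $\vol_L$ is rational
with respect to $P_L$ by \eqref{Rdef}. It equals $1/i_S$ if $\De_L=S$.
\end{proof}

{\bf Comments.}
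{\sf (a).} In a metric system, the term of $L=\T$ is $\int_{\Log^{-1}(v)}f\mu$. If
$v$ is small and $\Re k_\nu\notin-\Z_+$, it is the integral over $|X|=1$, the
leading term in \cite{CH}.

{\sf (b).} The proof uses $f$ only on $U$, so it applies to functions analytic
in a sufficiently wide tube. It also covers the integrals over $\imath\R^n$ with
the Gaussians $q^{-lx^2/2}$, $l>0$, from \cite[\S8]{CH}. As explained there,
summation over the imaginary periods reduces them to \eqref{ctdef} with $f$
multiplied by a theta function.

{\sf (c).} We do not claim that every non-regular $t$ is a pole. If it is not,
the value there is the constant term in $s$ of the formula in (iii).

\section{\sc Uniqueness of the measures}

The DAHA acts in $\mathscr X$ by the multiplications $X_b$, the elements $\pi_r$
of length zero in the extended affine Weyl group, and the operators
$$
T_i=t_i^{1/2}s_i+\frac{t_i^{1/2}-t_i^{-1/2}}{X_{\al_i}-1}(s_i-1),
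\qquad 0\le i\le n .
$$
A {\sf coinvariant} is a linear functional $\La$ on $\mathscr X$ such that
$\La\circ T_i=t_i^{1/2}\La$ and $\La\circ\pi_r=\La$. Then
$\La\circ Y_c=q^{(c,\rho_k)}\La$ for the difference Dunkl operators $Y_c$, where
$\rho_k=\frac12\sum_{\al>0}k_\al\al$.

We need two standard facts from \cite[\S\S3.2--3.3]{C1}. First,
$f\mapsto\ct(f\mu)$ is a coinvariant for $|t_\nu|<1$, and hence for all regular
$t$. Second, let $u_b$ be the shortest element of the Weyl group making $b\in P$
antidominant, and $b_\sharp=b-u_b^{-1}(\rho_k)$. Then
\begin{equation}\label{triang}
Y_c(X_b)=q^{-(c,b_\sharp)}X_b+(\text{lower monomials})
\end{equation}
for a partial order on $P$ in which every weight has finitely many predecessors.

Fix $v$ and $\G$, and define $C_L$ by \eqref{center} for {\em all} subtori. A
{\sf centered formula} is a finite sum over distinct subtori
\begin{equation}\label{centered}
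\La(f)=\sum_L\int_{C_L}D_Lf,\qquad
D_Lf(z)=\sum_\beta p_{L,\beta}(z)\,\partial_w^\beta f(ze^{-w})\big|_{w=0}.
\end{equation}
Here $w\in V_L\otimes\C$, the sum over the multi-indices $\beta$ is finite, and
$p_{L,\beta}\in L^1(C_L)$. Formula \eqref{main} for the metric system is of this
form.

\begin{theorem}\label{thm:unique}
Let $t$ be regular and $v$ generic. If a centered formula defines a
coinvariant, then there is $C\in\C$ such that
$D_Lf=C\Res_{L,\eta_L}(f\mu)$ for all subtori of the metric system, and $D_L=0$
for all other $L$.
\end{theorem}

\noindent{\it Proof.}
We begin with a statement that does not involve DAHA.

\begin{lemma}\label{lem:indep}
If a centered formula vanishes on $\mathscr X$, then all $D_L=0$.
\end{lemma}

\begin{proof}
Suppose not, and discard the zero terms. Choose $L$ with $c_L$ farthest from
$v$, and of the greatest dimension among the terms with this point $c_L$. Then
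$(\eta_L,c_{L'}-c_L)<0$ whenever $c_{L'}\ne c_L$. Since $\eta_L\in\R P_L$, there is
$b\in P_L$ with $(b,c_{L'}-c_L)>0$ for all such $L'$. The function
$\chi=X_b/X_b(L)$ equals $1$ on $L$, and $|\chi|<1$ on these $C_{L'}$.

The subtori $L'\ne L$ with $c_{L'}=c_L$ do not contain $L$. Take
$h\in\mathscr X$ that vanishes on each of them to an order greater than that of
$D_{L'}$, and such that $h|_L\not\equiv0$. For $f\in\mathscr X$ and $l\to\infty$,
$$
0=\La(fh\chi^l)=\int_{C_L}D_L(fh\chi^l)+o(1).
$$
Since $\chi(ze^{-w})=e^{-(b,w)}$ for $z\in L$, the integral is a polynomial in
$l$. So it is identically zero, and $\int_{C_L}D_L(fh)=0$ for all $f$.

Use the coordinates $(b_i,w)$ for a basis $\{b_i\}$ of $P_L$. Let $\beta$ have the
greatest degree among the multi-indices with $p_{L,\beta}\ne0$. Taking
$f=X_c\prod_i(1-X_{b_i}/X_{b_i}(L))^{\beta_i}$, we obtain
$\int_{C_L}p_{L,\beta}\,hX_c=0$ for all $c\in P$. Thus all Fourier coefficients of
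$p_{L,\beta}\,h$ vanish. But $h\neq0$ almost everywhere on $C_L$, a
contradiction.
\end{proof}

Let us check that $q^{b_\sharp}\ne q^{-\rho_k}$ in $\T$ for $b\neq0$. The affine
roots $a_i=[u_b^{-1}(\al_i),-(u_b(b),\al_i)]$, $1\le i\le n$, are positive: if
the second component is zero, then $u_b^{-1}(\al_i)>0$ by the minimality of
$u_b$. Directly from the definitions,
$$
Z_{a_i}(q^{b_\sharp})=1=Z_{\al_i}(q^{-\rho_k}).
$$
If both points equal $\xi$, then $\De_\xi$ contains all $\al_i$ and all $a_i$. By
regularity, the $\al_i$ and the $u_b^{-1}(\al_i)$ lie in one open half-space. So
all $u_b^{-1}(\al_i)$ are positive and $u_b=1$. Then $q^b=1$ and $b=0$.

Now \eqref{triang} shows, by induction, that a coinvariant vanishing at $1$ is
zero. So the space of coinvariants has dimension at most $1$. The coinvariant
$\ct(f\mu)$ is nonzero by \eqref{main} and Lemma \ref{lem:indep}, since its term
for $L=\T$ has the density $\mu$. Hence $\La(f)=C\ct(f\mu)$ for some $C$. It
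remains to apply the lemma to the difference. \qed

\section{\sc Pole expansions}

In \cite{CH}, the points of the pole expansion are described by an elimination
algorithm, which is carried out for $A_n$. Formula \eqref{main} gives the points
and their residues directly.

\begin{theorem}\label{thm:poles}
Let $t$ be regular with $\Re k_\nu<0$, and set
$\|x\|_k=\sum_{\al>0}|\Re k_\al|\,|(\al,x)|$. Let $f$ be a linear combination of
monomials $X_b$ such that $|(b,x)|<\|x\|_k$ for all $x\ne0$. If $\eta\in V$ is not
in the span of fewer than $n$ roots, then
$$
\ct(f\mu)=\sum_\xi\Res_{\xi,\eta}(f\mu).
$$
The sum is over the residual points $\xi$ with $\cB_\xi(\eta)\neq\emptyset$, and it
converges absolutely.
\end{theorem}

\begin{proof}
A small change of $\eta$ or a positive rescaling does not affect the terms. So we
can assume that the orthogonal projections of $\eta$ to the finitely many spaces
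$V_S^\perp$ belong to $P$. Take $\G=1$ and $v$ generic, with $\tR$ in place of
$\tR_+$ in the definition.

Translations by $q^P$ permute the divisors $Z_a=1$, $a\in\tR$. When $v$ is replaced
by $v_l=v-l\eta$, $l\in\Z_+$, the torus $C_L$ is translated by an element of $q^P$
preserving $L$. So $v_l$ is generic, and we can use \eqref{main} for $v_l$.

For a given $V_L$, the polar subtori lie in finitely many orbits of $q^{P_L}$.
Hence the pairs $(L,C_L)$, for all $L$ and $l$, fall into finitely many classes
modulo $q^P$. By compactness, there is a small $\delta>0$, independent of $L$ and
$l$, such that
$$
|1-Z_a(ze^{-w})|\ge\delta\quad\text{for }\ z\in C_L,\ |w|\le\delta,\
a\in\tR_+\setminus\De_L .
$$

Fix $\al\in R$. The numbers $|X_a|$ with $\bar a=\al$ form a geometric progression.
So at these points $ze^{-w}$, the part of $\mu\prod_{a\in\De_L}(\bar a,w)$ with
$\bar a=\al$ is bounded by
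$$
C\prod_{a\in\tR_+,\ \bar a=\al}\frac{\max(1,|X_a|)}{\max(1,|t_aX_a|)}\ \le\
C'q^{|\Re k_\al|\max(0,-(\al,c_L))}.
$$
Indeed, every factor is at most $1$, and those with $|X_a|\ge1$ equal
$|t_a|^{-1}$. The product of these bounds over $R$ is a constant times
$q^{\|c_L\|_k}$. Only finitely many volume polynomials occur. So the assumption
on $f$ and the Cauchy inequalities bound the term of $L$ in \eqref{main} by
$Cq^{\sigma|c_L|}$, where $C$ and $\sigma>0$ do not depend on $L$ and $l$.

For fixed $V_L$, the projection of $c_L$ to $V_L$ does not depend on $l$. It runs
over a subset of finitely many cosets of $P_L$, with bounded multiplicity. The
projection of $c_L$ to $V_L^\perp$ is that of $v_l$. It tends to infinity if
$V_L\ne V$, because $\eta\notin V_L$. Thus the total contribution of the subtori of
positive dimension tends to $0$.

For a point $\xi$, we have $\eta_\xi=\Log\xi-v+l\eta$. So
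$\cB_\xi(\eta_\xi)=\cB_\xi(\eta)$ for large $l$, and the theorem follows by dominated
convergence.
\end{proof}

\section{\sc Integral formulas for \texorpdfstring{$A_n$}{An}}

Let $N=n+1$, $X_{e_i-e_j}=z_i/z_j$ and $\kappa=-\Re k$. With
$(x)_\infty=\prod_{j\ge0}(1-q^jx)$,
$$
\mu=\prod_{i<j}\frac{(z_i/z_j)_\infty\,(qz_j/z_i)_\infty}
{(tz_i/z_j)_\infty\,(tqz_j/z_i)_\infty}.
$$
We take $f$ depending only on the ratios $z_i/z_j$, since $\ct(X_b\mu)=0$ for
$b\notin Q$. Fix $v\in\R^N$ such that $v_i-v_j\notin\Z+\Z\kappa$ for $i\ne j$.

A {\sf string} consists of distinct indices $i_0,\dots,i_p$, where $p\ge0$, and
integers $0=m_0\le m_1\le\dots\le m_p$ such that $m_{r-1}<m_r$ whenever
$i_{r-1}>i_r$. Its {\sf head} is $i_0$, and its equations are
\begin{equation}\label{string}
z_{i_r}=t^rq^{m_r}z_{i_0}\qquad(1\le r\le p).
\end{equation}
It is {\sf admissible} if $m_r<r\kappa+v_{i_r}-v_{i_0}$ for $1\le r\le p$. If $v$ is
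small and $r\kappa\notin\Z$ for $1\le r\le n$, this is the ballot condition
$m_r<r\kappa$.

\begin{theorem}\label{thm:An}
Let $|t|>1$, and let $t^pq^j\ne1$ for $2\le p\le N$ and $j\ge1$. Then
$$
\ct(f\mu)=\sum_\sigma\ \oint\!\cdots\!\oint f\,\mu_\sigma
\prod_{i\ \text{a head of }\sigma}\frac{dz_i}{2\pi\imath\,z_i},
$$
where $\sigma$ runs over the partitions of $\{1,\dots,N\}$ into admissible strings.
Each head is integrated over the circle $|z_i|=q^{v_i}$, and the other variables
are given by \eqref{string}. The function $\mu_\sigma$ is $\mu$ without the
denominators $1-tq^{m_r-m_{r-1}}z_{i_{r-1}}/z_{i_r}$ for the strings of $\sigma$.
\end{theorem}

\begin{proof}
We identify $V$ with $\R^N/\R(1,\dots,1)$ and draw $a=[e_i-e_j,m]\in\tR_+$ as an
edge $i\to j$ with the label $m$. Then $\ell_a(x)=x_i-x_j+m-\kappa$. The
independent sets are the forests, if we ignore the orientation.

A {\sf branching} is a forest $S$ with at most one edge entering each vertex.
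Each of its components is oriented away from one vertex, its head. Define
$c=c_S$ by $c_i=v_i$ at the heads and $c_j=c_i+m-\kappa$ along the edges. Let $\cS$
be the family of branchings such that $c_j<v_j$ at all vertices other than the
heads. These inequalities bound the labels, so $\cS$ is finite. We check that it
is a contour system.

\smallskip
{\sf Condition (a).} If $a$ joins components with heads $i\ne j$, then
$\ell_a(c_S)\in\pm(v_i-v_j)+\Z+\Z\kappa$, so it is nonzero.

\smallskip
{\sf Condition (b).} A forest $B$ has no oriented cycles. So the shortest path
recursion
$$
c_j=\min\bigl(\{v_j\}\cup\{c_i+m-\kappa\mid i\xrightarrow{m}j\text{ in }B\}\bigr)
$$
has a unique solution. The numbers compared at $j$ belong to the cosets
$v_h+\Z+\Z\kappa$ for pairwise different vertices $h$, because $B$ is a forest. So
each minimum is attained once. The edges that attain the minima form a branching
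$S\in\cS$ with $c_S=c$, and $\ell_a(c)>0$ on $B\setminus S$. Conversely, if $S$ is as
in (b), then $c_S$ solves the recursion and $S=\{a\in B\mid\ell_a(c_S)=0\}$.

\smallskip
{\sf Condition (c).} Let $S\in\cS$ be a basis of $L$. Let $h(j)$ be the head of the
component of $j$, and let the depth $r(j)$ be the distance from $h(j)$ to $j$. On
$L$ we have $z_j/z_{h(j)}\in t^{r(j)}q^\Z$. Our assumptions give that
$t^p\notin q^\Z$ for $1\le|p|\le N$. Hence every edge $i\to j$ of $\De_L$ satisfies
\begin{equation}\label{depth}
h(i)=h(j),\qquad r(j)=r(i)+1 .
\end{equation}
In particular, no edge of $\De_L$ enters a head. So every basis of $L$ that is a
branching has the same heads and the same point $c$ as $S$, and belongs to $\cS$.

Put $\eta_L=\sum_j(e_{h(j)}-e_j)$ and expand it in an arbitrary basis of $L$. The
coefficient of an edge is, up to sign, the number of vertices that it separates
from $h(j)$ in its component. The sign is plus exactly when the edge points away
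from $h(j)$. Thus $\eta_L$ is off the walls, and $\cB_L(\eta_L)$ consists of the
branchings. This gives (c), and \eqref{main} applies.

\smallskip
{\sf The terms.} Suppose that some component of $S$ has two vertices $i,j$ of the
same depth, and take the least such depth. The previous depth has only one
vertex. By \eqref{depth}, $\De_L$ has only one edge $a$ entering $i$ and only one
edge $a'$ entering $j$, and both start at that vertex. So $a$ and $a'$ belong to
every $S'\in\cB_L(\eta_L)$.

Since $z_i/z_j\in q^\Z$ on $L$, a binomial in the numerator of $\mu$ vanishes there,
and $g_z=(\bar a-\bar a',w)\,g'$ with holomorphic $g'$. The first factor equals
$\ep_{a'}-\ep_a$ at every $w_{S'}$. Therefore
$$
\cR_{L,\eta_L}[g_z](\ep)=(\ep_{a'}-\ep_a)\,\cR_{L,\eta_L}[g'](\ep).
$$
This is zero at $\ep=0$ by Lemma \ref{lem:local}(ii), so $L$ contributes nothing.

The remaining $S\in\cS$ are the unions of oriented paths, that is, the partitions
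$\sigma$ into admissible strings. For them, $\De_L=S$ and $\De^0_L=\emptyset$. By
Theorem \ref{thm:main}(ii), each of the $i_S$ components of $\T_S$ has the
coefficient $1/i_S$. Together they give the integral of $f\mu_\sigma$ over
$\T_S\cap\Log^{-1}(c_S)$, which is the term of $\sigma$.
\end{proof}

{\bf Comments.}
{\sf (a).} A string with $N$ indices is determined by the function
$i_r\mapsto m_r$. Let $\kappa$ be close to $b/N$, where $b>0$ is prime to $N$, and
let $v$ be small. Then the admissible functions are the rational parking
functions, so the formula has $b^{\,n}$ point terms; see \cite{ALW}.

{\sf (b).} The vanishing argument also applies to Theorem \ref{thm:poles} with
$\eta=\sum_j(e_N-e_j)$. It leaves all strings with $N$ indices and the head $N$.
These are the points of \cite[Theorem 10.1]{CH}.

\medskip
{\bf Examples.}
We return to metric systems, with generic $t>1$ and small $v$. Let
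$x_\al=(\al,x)$.

\smallskip
{\sf (a) The case of $A_2$.} The contours in \cite[Theorem 11.3]{CH} are those of
the form $(\G x,x)=\delta x_{\al_1}^2+x_{\al_2}^2$ as $\delta\to0$. At a point with
real part $x$, we have $\eta\approx\delta x_{\al_1}\al_1+x_{\al_2}\al_2$. Pairs of
roots at an acute angle give $o_\xi<0$. For the other pairs, the condition
$\eta\in\cone(S)$ reads:
\begin{align*}
\{\al_1,\al_2\}&:\quad x_{\al_1}>0,\ \ x_{\al_2}>0,\\
\{\al_1,-\al_1-\al_2\}&:\quad x_{\al_2}<0,\\
\{\al_2,-\al_1-\al_2\}&:\quad x_{\al_1}<0<x_{\al_2},
\end{align*}
with the reversed inequalities for the opposite pairs. These are the ranges of
the six double sums in that theorem. They also serve the intervals
$-l-1<\Re k<-l-\frac12$ omitted there.

\smallskip
{\sf (b) The case of $A_3$.} Take any form $\sum\delta_ix_{\al_i}^2$ with
$\delta_i>0$. Let $\kappa>2$ and $(z_1:z_2:z_3:z_4)=(tq:t^2q^3:1:tq^2)$. The poles
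through this point are the edges $3\to1$, $3\to4$, $1\to2$, $4\to2$. The only zero
is $[e_1-e_4,1]$, so $o_\xi=0$.

Here $\eta=M_1\al_1-M_2\al_2+M_3\al_3$ with all $M_i>0$, and $\vol_\xi=M_2/4$. Its
derivative in the direction $e_1-e_4$ is $-1/4$. The four points of $\T$ with
these ratios therefore contribute $-f\mu_\xi$ in total. So these contours do not
give a formula with strings only.

\smallskip
{\sf (c) The case of $G_2$.} Let $\al$ and $\beta$ be the short and long simple
roots, let both parameters equal $t$, and take $\G=1$. At the point $X_\al=1$,
$X_\beta=t^{-1}$, we have
$$
\De_\xi=\{\beta+j\al\mid0\le j\le3\},\qquad\De_\xi^0=\{\al\},\qquad o_\xi=1 .
$$
The vector $\eta_\xi$ is close to the ray of $2\beta+3\al$, where
$$
\vol_\xi(s\beta+r\al)=(6rs-2r^2-3s^2)/12 .
$$
The polynomial $\partial_\al\vol_\xi=(3s-2r)/6$ is nonzero, so this term contains a
first derivative of $f$. By Theorem \ref{thm:unique}, no formula with these
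contours can avoid it.

\end{document}
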